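\documentclass[aps,prl,twocolumn,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\def\Dbar{\overline D{}^0}
\def\sl#1{{#1}\!\!\!/}

\begin{document}

\title{\boldmath Gauge invariance and New Physics in the lifetime difference
of $D^0$-$\overline{D}^0$ mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The part $y_0$ of the New Physics (NP) contribution to the
$D^0$-$\overline D^0$ lifetime difference that needs no light-quark chirality
flip is analyzed for all gauge-invariant interactions of dimension six. To all
orders in QCD, only four operators are found to contribute. Three generate a
mass difference at tree level, and the fourth does so at two loops. For a NP
scale above 1~TeV, and unless contributions to the mass difference cancel, it
follows that $|y_0|\lesssim5\times10^{-5}$, less than one percent of the
measured value. The dominant hadronic matrix element is bounded by measured
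decay widths, without an operator product expansion. The terms linear in
$m_s$, which escape this limit, are obtained in closed form. Several models
are examined.
\end{abstract}
\maketitle

Oscillations of neutral charmed mesons are now measured precisely. A recent
combination gives mass and lifetime differences
$x=(4.2^{+0.4}_{-0.5})\times10^{-3}$ and
$y=(6.18^{+0.17}_{-0.18})\times10^{-3}$~\cite{LHCb}. In the Standard Model (SM)
both arise at second order in flavor $SU(3)$ breaking~\cite{Falk}, and neither
has been calculated reliably.

How much of the observed $y$ can be due to New Physics (NP)? Golowich, Pakvasa
and Petrov~\cite{GPP} computed the interference of the SM with a general
$|\Delta C|=1$ four-quark operator at lowest order in QCD. They observed that
it can survive in the $SU(3)$ limit, so that NP too weak to be seen in $D$
decays might dominate $y$. Their largest example, supersymmetry without
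R-parity, was later found to have a mass-suppressed interference
term~\cite{CHHT,PY}, but the general mechanism remained available. In this
Letter, we show that electroweak gauge invariance limits it to about one
percent of the measured $y$. The starting point is the observation that
$SU(2)_L$ relates charm decays to $|\Delta C|=2$ operators, used by Bergmann
and Nir for tree-level mediators of $D^0\to K^+\pi^-$~\cite{BN} (see
also~\cite{ABBS}). One operator escapes that relation, and most of our work
concerns it.

Let ${\cal H}={\cal H}_{\rm SM}+{\cal H}_{\rm NP}$ be the $\Delta C=-1$
hamiltonian and $\rho_n$ the phase space of a state $n$. We define
\begin{equation}\label{def}
y=\sum_n\frac{\rho_n}{\Gamma_{\rm D}}
\langle\Dbar|{\cal H}|n\rangle\langle n|{\cal H}|D^0\rangle ,\quad
x=\frac{2M_{21}}{\Gamma_{\rm D}} .
\end{equation}
These complex numbers reduce to $\Delta\Gamma_{\rm D}/2\Gamma_{\rm D}$ and
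$\Delta M_{\rm D}/\Gamma_{\rm D}$, up to a common sign, if CP is conserved. NP
at a scale $\Lambda\gg M_W$ is described by the gauge-invariant operators of
dimension six~\cite{Warsaw}, and we work to first order in them. For the moment
we set $V_{ub}=V_{cb}=0$. The weak doublets are then $q_1=(u,d')_L$ and
$q_2=(c,s')_L$, where $d'=d\cos\theta+s\sin\theta$ and
$s'=s\cos\theta-d\sin\theta$. With $G\equiv4G_F/\sqrt2$ and
$(\bar ab)_{L,R}\equiv\bar a\gamma_\mu P_{L,R}b$, we have\footnote{Here
$P_{L,R}=(1\mp\gamma_5)/2$. Indices $i,j,k,\ell$ denote color and
$\alpha,\beta$ weak isospin. Color is contracted within each bracket unless
shown.}
\begin{align}
{\cal H}_{\rm SM}&=G\,(C_+O_++C_-O_-) ,\\
O_\pm&=\tfrac12\left[(\bar ud')_L(\bar s'c)_L\pm(\bar uc)_L(\bar s'd')_L\right],
\nonumber
\end{align}
where $C_\pm=C_2\pm C_1$ and $C_\pm(M_W)=1$.

Two symmetries decide which NP operators can contribute without mass
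suppression. First, for $m_d=m_s$ all SM interactions conserve the number $F$
of $c$ plus $s'$ quarks. The transition $D^0\to\Dbar$ has $\Delta F=-2$, and
the single NP vertex must supply all of it. Since that vertex has
$\Delta C=-1$, its flavor content is $\bar u\,c\,\bar d'\,s'$. This rule is
nonperturbative.

Second, for $m_d=m_s=0$ both QCD and ${\cal H}_{\rm SM}$ are invariant under
the group $SU(2)_R$ that acts on $(d,s)_R$. In the operator product expansion
(OPE) of Eq.~(\ref{def}), operators of dimension below nine contain no $d$ or
$s$ fields and are singlets of this group. A NP vertex
$\bar u\,c\,\bar d'\,s'$ with one right-handed down-type field is a doublet,
and one with two such fields is a triplet. A mass insertion is a doublet. Below
dimension nine, these vertices therefore need at least one and two powers of a
light-quark mass respectively, at every order in $\alpha_s$. The same counting
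for the SM is given in~\cite{Georgi}.

In an unsuppressed term, both $\bar d'$ and $s'$ are thus left-handed. They
form a Lorentz vector, and so must the pair $\bar uc$. Two chiralities and two
color structures leave four operators,
\begin{align}\label{four}
{\cal H}_{\rm NP}=G\big[&\epsilon_+O'_++\epsilon_-O'_-
+\epsilon_a(\bar u_ic_i)_R(\bar d'_js'_j)_L\nonumber\\
&+\epsilon_b(\bar u_ic_j)_R(\bar d'_js'_i)_L\big] ,
\end{align}
where $O'_\pm$ is $O_\pm$ with $d'\leftrightarrow s'$. We denote by $y_0$ their
full contribution to $y$ in the $SU(3)$ limit. It contains the unsuppressed
term of Ref.~\cite{GPP} together with all its QCD corrections.

Now impose gauge invariance. The exchange of a $W$, $Z$ or Higgs boson with one
modified vertex changes $F$ by at most one unit. Hence Eq.~(\ref{four}) can
only come from the contact operators
\begin{align}
{\cal O}_\pm&=\tfrac14\big[(\bar q_1^\alpha q_2^\beta)_L
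(\bar q_1^\beta q_2^\alpha)_L\pm(\bar q_1q_2)_L(\bar q_1q_2)_L\big] ,\nonumber\\
{\cal O}_a&=(\bar u_ic_i)_R(\bar q_{1j}q_{2j})_L ,\\
{\cal O}_b&=(\bar u_ic_j)_R(\bar q_{1j}q_{2i})_L .\nonumber
\end{align}
They span $Q_{qq}^{(1,3)}$ and $Q_{qu}^{(1,8)}$ of Ref.~\cite{Warsaw} with
flavor indices 1212. In components,
\begin{equation}
{\cal O}_+=O'_++\tfrac12(\bar uc)_L^2+\tfrac12(\bar d's')_L^2 ,\qquad
{\cal O}_-=O'_- .
\end{equation}
After a Fierz transformation of ${\cal O}_{a,b}$, we find that
Eq.~(\ref{four}) is always accompanied by
\begin{equation}\label{dc2}
{\cal H}^{\Delta C=-2}=G\left[\tfrac12\epsilon_+Q_1-2\epsilon_aQ_5
-2\epsilon_bQ_4\right] ,
\end{equation}
in the basis $Q_1=(\bar uc)_L(\bar uc)_L$ and
\begin{align}
Q_2&=\bar u_iP_Rc_i\,\bar u_jP_Rc_j ,& Q_3&=\bar u_iP_Rc_j\,\bar u_jP_Rc_i ,
\nonumber\\
Q_4&=\bar u_iP_Rc_i\,\bar u_jP_Lc_j ,& Q_5&=\bar u_iP_Rc_j\,\bar u_jP_Lc_i .
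\end{align}
QCD evolution respects $SU(2)_L$ as a flavor symmetry, so Eq.~(\ref{dc2}) holds
at every scale. Also, the ratios $r_\pm\equiv\epsilon_\pm/C_\pm$ do not run
below $M_W$. Note that $\epsilon_-$ is missing from Eq.~(\ref{dc2}).

To compare $y_0$ with
$x=\langle{\cal H}^{\Delta C=-2}\rangle/M_{\rm D}\Gamma_{\rm D}$, we first use
the leading term of the OPE for
\begin{equation}
y=\frac{1}{M_{\rm D}\Gamma_{\rm D}}\Big\langle{\rm Im}\ i\!\int\! d^4z\,
T\,{\cal H}_{\rm SM}(z){\cal H}_{\rm NP}(0)\Big\rangle ,
\end{equation}
where $\langle\cdots\rangle\equiv\langle\Dbar|\cdots|D^0\rangle$. Write the
coefficient of a NP operator with fields $\bar u_i,c_j,\bar d_k,s_\ell$ as
$GX$, with $X=a\,\delta_{ij}\delta_{k\ell}+b\,\delta_{i\ell}\delta_{kj}$.
Cutting the light-quark loop gives a factor $1/16\pi$, and so
\begin{align}\label{master}
y&=Y\,\langle K_1{\cal N}+K_2\widetilde{\cal N}\rangle ,\qquad
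Y=\frac{G_F^2m_c^2}{2\pi M_{\rm D}\Gamma_{\rm D}} ,\\
K_1&=(3C_1+C_2)\,a+C_1b ,\qquad K_2=C_2b .\nonumber
\end{align}
Here $m_c^2{\cal N}$ is the numerator of the loop, with the $\bar u$ and $c$ of
each vertex in a color singlet. The crossed structure $\widetilde{\cal N}$
follows from $Q_2\leftrightarrow Q_3$ and $Q_4\leftrightarrow Q_5$. The $d'$
and $s'$ lines of the SM vertex carry momenta $p_d$ and $p_s=p_d+p$, which are
averaged over the cut:
\begin{equation}\label{avg}
p_s,\,-p_d\to\frac p2 ,\qquad
p_d^\mu p_s^\nu\to-\frac{p^\mu p^\nu}{6}-\frac{m_c^2g^{\mu\nu}}{12} .
\end{equation}
The charm fields $c_1$ at the SM vertex and $c_2$ at the NP vertex obey
$\sl p\,c_1=m_cc_1$ and $\sl p\,c_2=-m_cc_2$. For Eq.~(\ref{four}) the loop is
\begin{equation}
-{\rm tr}\,(\gamma^\mu P_L\sl p_d\gamma^\nu P_L\sl p_s)\to
\tfrac23\,(p^\mu p^\nu-m_c^2g^{\mu\nu}) .
\end{equation}
Thus ${\cal N}=-\frac23(Q_1+Q_2)$ for $O'_\pm$, which have
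$(a,b)=(\pm\epsilon_\pm,\epsilon_\pm)/2$, and ${\cal N}=-\frac23(Q_4-2Q_5)$ for
$(a,b)=(\epsilon_a,\epsilon_b)$. The first expression reproduces the structure
known from $B_s$ mixing~\cite{BBD}.

At $\mu=3$~GeV we take the leading-logarithmic values $C_+=0.824$ and
$C_-=1.471$, and the lattice results~\cite{lat}
$\langle Q_{1,\dots,5}\rangle=0.0805$, $-0.1561$, $0.0464$, $0.2747$ and
$0.1035$~GeV$^4$. With $m_c=1.27$~GeV we have $Y=11.7$~GeV$^{-4}$, while
$G/M_{\rm D}\Gamma_{\rm D}=1.10\times10^7$~GeV$^{-4}$. Table~\ref{tab} shows
the outcome. Three of the four operators change $x$ about a million times more
than $y$, or beyond, a margin much larger than the uncertainty of the OPE.

\begin{table}[t]
\caption{Contributions per unit coefficient to $y_0$, at leading order in the
OPE, and to $x$. The last value of $x$ follows from Eq.~(\ref{R}) with
$\Lambda=1$~TeV.}
\label{tab}
\begin{ruledtabular}
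\begin{tabular}{cccc}
Coefficient & $y_0$ & $x$ & $|y_0/x|$\\ \hline
$r_+$ & $-0.50$ & $3.7\times10^5$ & $1.4\times10^{-6}$\\
$\epsilon_a(3~{\rm GeV})$ & $-0.09$ & $-2.3\times10^6$ & $4\times10^{-8}$\\
$\epsilon_b(3~{\rm GeV})$ & $4.2$ & $-6.1\times10^6$ & $7\times10^{-7}$\\
$r_-$ & $-1.05$ & $1.6\times10^2$ & $7\times10^{-3}$
\end{tabular}
\end{ruledtabular}
\end{table}

The operator ${\cal O}_-$ is protected even at one loop. It is antisymmetric in
color, whereas $Q_1$ is symmetric, so closing it with a $W$ boson gives zero.
This cancellation is known in diquark models~\cite{CN}. We now show that one
more gluon lifts it.

Consider $(\bar\psi_1\psi_3)_L(\bar\psi_2\psi_4)_L$, with gauge generators
obeying $\sum_mT_m=0$. For $SU(N)$ the invariant tensors are
$t_1=\delta_{13}\delta_{24}$ and $t_2=\delta_{14}\delta_{23}$, or
$t_\pm=t_1\pm t_2$. By the Fierz identity, ${\cal O}_\pm$ has the color and
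weak tensor $\pm t_\pm^ct_\pm^w/8$. Its flavor content forbids penguin
contractions. A single boson of a given gauge group supplies a factor
$T_m\cdot T_n$, which is a linear combination of the Casimirs $T_m^2$, of
$(T_1+T_2)^2$, and of
\begin{equation}
\Delta=(T_1-T_2)\cdot(T_3-T_4) .
\end{equation}
All but $\Delta$ are diagonal on $t_\pm$. From
$T_1\cdot T_2\,t_1=(t_2-t_1/N)/2$ and $(T_1+T_3)t_1=(T_2+T_4)t_1=0$, and their
images under $3\leftrightarrow4$, we get
\begin{gather}\label{Delta}
\Delta t_1=t_2-Nt_1 ,\qquad \Delta t_2=Nt_2-t_1 ,\\
\Delta t_\pm=-(N\pm1)\,t_\mp .\nonumber
\end{gather}
In the scheme of Refs.~\cite{BW,BJL}, the current-current diagrams respect the
Fierz symmetries $1\leftrightarrow2$ and $3\leftrightarrow4$. The factor
$\Delta$ is odd under each, so it cannot occur alone. Hence ${\cal O}_+$ and
${\cal O}_-$ do not mix at one loop, and at order $\alpha_s\alpha_2$ the only
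off-diagonal anomalous dimension is
\begin{equation}\label{kappa}
\gamma=\kappa\,\frac{\alpha_s\alpha_2}{(4\pi)^2}\,\Delta_c\Delta_w .
\end{equation}
A change of scheme that preserves the Fierz symmetries is diagonal at one loop
and leaves $\kappa$ unchanged.

These diagrams contain one weak boson, so the ordering of its generators is
irrelevant and $\kappa$ is the same as for a photon. For electric charges
$e_m$, the only quadratic form odd under both exchanges is
$\Delta_e=(e_1-e_2)(e_3-e_4)$. It equals $-1$ for the operators
$\bar su\bar ud$. Their anomalous dimension at order $\alpha\alpha_s/(4\pi)^2$
is given in Eq.~(4.1) of Ref.~\cite{BJL}. In the basis $(t_1,t_2)$ it reads
\begin{align}
&\begin{pmatrix}8N-\frac{22}{3N}&-\frac23\\[2pt]
\frac{25}3&-N-\frac{22}{3N}\end{pmatrix}\\
&\quad=\left(\frac{7N}2-\frac{22}{3N}\right){\bf 1}
+\frac{23}6\begin{pmatrix}0&1\\1&0\end{pmatrix}
+\frac92\begin{pmatrix}N&-1\\1&-N\end{pmatrix}.\nonumber
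\end{align}
The first two terms are diagonal on $t_\pm$. By Eq.~(\ref{Delta}) the last is
$-\frac92\Delta_c$, and therefore $\kappa=9/2$. There are two checks. Both
off-diagonal entries in the $t_\pm$ basis give this same $\kappa$, for every
$N$. Also, the $\Delta_c$ term is absent for four down-type quarks in Eq.~(4.2)
of Ref.~\cite{BJL}, as $\Delta_e=0$ requires.\footnote{General two-loop
renormalization group equations have recently been computed~\cite{twoloop} and
should contain Eq.~(\ref{kappa}). We have not compared with them, and claim
novelty only for the consequences drawn here.}

Equation~(\ref{Delta}) gives $\Delta_c\Delta_w{\cal O}_-=-2{\cal O}_+$.
Hypercharge has $\Delta=0$, and the Yukawa couplings of the first two families
are negligible. Above $M_W$ we thus have
\begin{align}
\frac{d\epsilon_+}{d\ln\mu}&=\frac{\alpha_s}{\pi}\,\epsilon_+
-\frac{9\alpha_s\alpha_2}{16\pi^2}\,\epsilon_- ,\nonumber\\
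\frac{d\epsilon_-}{d\ln\mu}&=-\frac{2\alpha_s}{\pi}\,\epsilon_- ,
\end{align}
where the diagonal electroweak terms, a correction of under ten percent at
1~TeV, are dropped. The ratio $\epsilon_+/\epsilon_-$ flows to the infrared
fixed point $3\alpha_2/16\pi$. Using $d\alpha_s/d\ln\mu=-7\alpha_s^2/2\pi$ and
$\eta\equiv\alpha_s(\Lambda)/\alpha_s(M_W)$, we obtain
\begin{equation}\label{R}
r_+=\eta^{2/7}\epsilon_+(\Lambda)+R\,r_- ,\quad
R=\frac{3\alpha_2}{16\pi}\left(1-\eta^{6/7}\right).
\end{equation}
For $\Lambda=1$~TeV, $\eta=0.748$ and $\alpha_2=0.033$ give
$R=4.3\times10^{-4}$, and $R$ increases with $\Lambda$. We call $x_+$ and $x_-$
the contributions of the two terms in $r_+$ to $x$, and $x_{a,b}$ those of
$\epsilon_{a,b}$.

Since ${\cal O}_-$ sets the limit on $y_0$, it is desirable to control its
matrix element without the OPE. Apply the Cauchy-Schwarz inequality to the two
interference terms in Eq.~(\ref{def}), as in the Bell-Steinberger
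bound~\cite{BS}. By CPT, a hamiltonian gives equal widths to $D^0$ and $\Dbar$.
The contribution $y_L$ of $O'_\pm$ therefore obeys
\begin{equation}\label{CS}
|y_L|\le2\sqrt{\Gamma_h(D^0)\,\Gamma_{\rm NP}}\,/\,\Gamma_{\rm D} ,
\end{equation}
where $\Gamma_h$ is the SM hadronic width and $\Gamma_{\rm NP}$ is the width
due to $O'_\pm$ alone.

Let $A_\pm$ be the vectors with components
$GC_\pm\sqrt{\rho_n}\langle n|O_\pm|D^0\rangle$, so that
$\Gamma_h(D^0)=\|A_++A_-\|^2$. In the $SU(3)$ limit we may permute the light
flavors (cf.~\cite{SU3}). The exchange $d'\leftrightarrow s'$ fixes $D^0$ and
turns $O_\pm$ into $O'_\pm$, which gives
$\Gamma_{\rm NP}=\|r_+A_++r_-A_-\|^2$. The exchange $u\leftrightarrow s'$ turns
$O_\pm$ into $\pm O_\pm$ and $D^0$ into $D'=c\bar s'$, which gives
$\Gamma_h(D')=\|A_+-A_-\|^2$. It follows that
\begin{align}\label{GNP}
\Gamma_{\rm NP}&\le\left(|r_+|^2+|r_-|^2\right)
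\left(\|A_+\|^2+\|A_-\|^2\right)\\
&=\tfrac12\left(|r_+|^2+|r_-|^2\right)
\left[\Gamma_h(D^0)+\Gamma_h(D')\right].\nonumber
\end{align}
Because $F$ is conserved, $c\bar s'$ and $c\bar d'$ do not interfere in
inclusive widths, and
\begin{equation}
\Gamma_h(D')=\frac{\cos^2\theta\,\Gamma_h(D_s)-\sin^2\theta\,\Gamma_h(D^+)}
{\cos2\theta} .
\end{equation}
The measured lifetimes and leptonic and semileptonic fractions~\cite{pdg} give
$\Gamma_h=2.12$, $1.63$ and $0.65$~ps$^{-1}$ for $D^0$, $D_s$ and $D^+$. Then
$\Gamma_h(D')=1.68$~ps$^{-1}$, and with $\Gamma_{\rm D}=2.44$~ps$^{-1}$,
\begin{equation}\label{exact}
|y_L|\le1.65\sqrt{|r_+|^2+|r_-|^2} .
\end{equation}
Equations~(\ref{CS}) and (\ref{GNP}) are exact in the $SU(3)$ limit. They
involve only positive rates, so the use of physical widths entails $SU(3)$
breaking of ordinary size. The OPE value in Table~\ref{tab} reaches two thirds
of this bound.

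Combining Eqs.~(\ref{R}) and (\ref{exact}) with Table~\ref{tab}, we arrive at
our main result. For $\Lambda\ge1$~TeV,
\begin{align}\label{main}
|y_0|\le{}&1.1\times10^{-2}\,|x_-|\nonumber\\
&+5\times10^{-6}\left(|x_+|+|x_a|+|x_b|\right).
\end{align}
If none of these four contributions to $x$ exceeds $5\times10^{-3}$, roughly
its measured size, then
\begin{equation}\label{limit}
|y_0|\lesssim5\times10^{-5} .
\end{equation}
To account for the observed $y$, one would need $|x_-|\gtrsim0.6$, canceled by
other terms to better than one percent. Equation~(\ref{R}) is of
leading-logarithmic accuracy. Nonlogarithmic two-loop terms rescale $\Lambda$,
and we expect them to change the first coefficient in Eq.~(\ref{main}) by about
$1/\ln(\Lambda/M_W)\le40\%$.

CP invariance of QCD makes all the hadronic coefficients real, so
Eq.~(\ref{main}) also holds for the imaginary parts. The measured dispersive
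phase $\phi_2^M=(4^{+11}_{-10})$~mrad~\cite{LHCb} implies
$|{\rm Im}\,x|\lesssim1.1\times10^{-4}$. Again barring cancellations, $y_0$
shifts the absorptive phase $\phi_2^\Gamma$ by at most $0.2$~mrad. This is a
tenth of its estimated SM value~\cite{KS}.

The third family is easily restored. Let $N_{mn}$ multiply
$(\bar uc)(\bar d'_md'_n)_L$, with $d'_m=\sum_qV_{mq}q$. By CKM unitarity, the
sum over $d$ and $s$ in the loop replaces $N_{12}$ by
\begin{equation}
\sum_{m,n}\left(\delta_{1m}-V_{ub}V_{mb}^*\right)N_{mn}
\left(\delta_{n2}-V_{nb}V_{cb}^*\right).
\end{equation}
Apart from terms of order $V_{ub}V_{cb}^*N$, which include penguin
contractions, the additions are $V_{cb}^*$ times the NP coefficient for
$b\to u\bar cd$ and $V_{ub}$ times that for $b\to c\bar us$. Each equals in
magnitude $|V_{us}V_{ub}V_{cb}|\simeq3.5\times10^{-5}$ times the ratio of NP to
SM coefficients in that decay. They can compete with Eq.~(\ref{limit}) only if
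NP rivals the SM in tree-level $B$ decays.

What, then, is the largest term left open? Take $m_d=0$ and consider the part
$y_1$ linear in $m_s$. By the $SU(2)_R$ rule, the NP vertex contains exactly
one right-handed down-type field, $s_R$ or $\bar s_R$. The SM vertex requires
the other one to be $\bar d'_L$ or $s'_L$ respectively. A right-handed $W$
coupling supplies the orthogonal flavor and drops out. Gauge invariance leaves
just four coefficients, $(a,b)$ and $(a',b')$ in
\begin{align}\label{scalar}
{\cal H}_{\rm NP}=G\,\varepsilon_{\alpha\beta}\big[&X\,
(\bar q^\alpha_{1i}c_{Rj})(\bar q^\beta_{1k}s_{R\ell})\nonumber\\
&+X'\,(\bar u_{Ri}q^\alpha_{2j})(\bar s_{Rk}q^\beta_{2\ell})\big] .
\end{align}
Its components are $(\bar uP_Rc)(\bar d'P_Rs)-(\bar d'P_Rc)(\bar uP_Rs)$ and
$(\bar uP_Lc)(\bar sP_Ls')-(\bar uP_Ls')(\bar sP_Lc)$. With
Eq.~(\ref{avg}), the loop numerators of these four operators, divided by $m_s$,
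are in turn
\begin{align}
-2\,(\bar u\sl p_dP_Lc_1)(\bar uP_Rc_2)&\to m_cQ_2 ,\nonumber\\
(\bar u\gamma^\mu\sl p_dP_Rc_2)(\bar u\gamma_\mu P_Lc_1)&\to\tfrac12m_cQ_1 ,
\nonumber\\
-2\,(\bar u\sl p_sP_Lc_1)(\bar uP_Lc_2)&\to-m_cQ_4 ,\\
(\bar u\gamma^\mu P_Lc_2)(\bar u\sl p_s\gamma_\mu P_Lc_1)&\to m_c(Q_4-Q_5) .
\nonumber
\end{align}
Color is contracted here as in ${\cal N}$. The second and fourth operators have
$a$ and $b$ interchanged, which we indicate by a hat. Equation~(\ref{master})
then yields, at leading order in $\alpha_s$ and $1/m_c$,
\begin{align}\label{y1}
y_1=Y\frac{m_s}{m_c}\Big\langle&\cos\theta\big[K_1Q_2+K_2Q_3
-\tfrac12(\hat K_1+\hat K_2)Q_1\big]\nonumber\\
&-\sin\theta\big[K'_1Q_4+K'_2Q_5\nonumber\\
&\qquad\quad+(\hat K'_1-\hat K'_2)(Q_4-Q_5)\big]\Big\rangle .
\end{align}
For $m_s/m_c=0.085$, $\sin\theta=0.225$ and coefficients at 3~GeV, this is
\begin{equation}
y_1\simeq-0.059\,a+0.093\,b+0.045\,a'-0.013\,b' .
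\end{equation}
Gauge interactions conserve the number of $s_R$ quarks, so they cannot turn
Eq.~(\ref{scalar}) into a $|\Delta C|=2$ operator, and Eq.~(\ref{main}) has no
analog here. For $Gb=1/\Lambda^2$, $y_1$ exceeds the limit~(\ref{limit}) up to
$\Lambda\simeq7$~TeV.

\vspace{0.2cm}
\centerline{\bf Applications to Specific Models}
\vspace{0.1cm}

We divide the models according to the chirality of the down-type quarks at the
NP vertex. Numerical limits assume no cancellations in $x$.

{\bf Left-Handed Down Quarks}: These models can generate $y_0$ and are governed
by Eq.~(\ref{main}).

{\it Heavy vector bosons}: A color-singlet boson coupled to $\bar q_1q_2$ gives
$\epsilon_-=-\epsilon_+$ if it is a weak singlet and $\epsilon_-=3\epsilon_+$
if it is a weak triplet. In either case $x$ requires
$|r_+|\lesssim1.4\times10^{-8}$, and $y_0$ is at most of order $10^{-7}$.

{\it Scalar doublet with up-type couplings}: The induced operator
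$(\bar q_1c_R)(\bar u_Rq_2)$ is a Fierz transform of ${\cal O}_b$.
Table~\ref{tab} gives $|y_0|\lesssim4\times10^{-9}$.

{\it Scalar diquark}: A color-triplet, weak-singlet scalar $\Phi$ of mass $M$
can couple through
\begin{equation}
{\cal L}=\tfrac12h_{mn}\,\varepsilon^{ijk}\varepsilon_{\alpha\beta}\,\Phi_i\,
q^{\alpha T}_{mj}Cq^\beta_{nk}+{\rm h.c.}
\end{equation}
This case was set aside in Ref.~\cite{BN}, where $h$ was taken to be
antisymmetric. Fermi statistics makes it symmetric, and $\Phi$ exchange gives
$\epsilon_+(M)=0$ and $G|\epsilon_-(M)|=|h_{11}h_{22}|/M^2$. For diagonal $h$,
the box with two diquarks does not contribute to $x$, and the $W$-diquark box
cancels as explained above. Nevertheless, Eq.~(\ref{R}) with
$r_-=\eta^{-4/7}\epsilon_-(M)$ requires
\begin{equation}
|h_{11}h_{22}|\lesssim9\times10^{-4}\,(M/1~{\rm TeV})^2
\end{equation}
for $M\ge1$~TeV. We have not found this limit in earlier studies of
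diquarks~\cite{CN,GGS}. At its boundary, for $M=1$~TeV, the OPE gives
$|y_0|\simeq3\times10^{-5}$, so Eq.~(\ref{limit}) is nearly attained.

{\bf Right-Handed Down Quarks}: Here $y_0=0$, and the first question is whether
$y_1$ is present.

{\it SUSY without R-parity}: Slepton exchange through $LQD^c$ and squark
exchange through $U^cD^cD^c$ both give two right-handed down-type quarks. Thus
$y_0=y_1=0$ to all orders in $\alpha_s$. This extends the lowest-order results
of Refs.~\cite{CHHT,PY} and excludes the value $-3.7\%$ in the preprint of
Ref.~\cite{GPP}. The term with two slepton vertices, which can be
large~\cite{PY}, lies outside Eq.~(\ref{main}). For sleptons of common mass $M$
it equals
$-\xi m_c^2\langle Q_1+Q_3\rangle/(192\pi M^4M_{\rm D}\Gamma_{\rm D})$, where
$\xi$ is a product of four couplings. The same product enters the box
contribution $\xi Q_1/(128\pi^2M^2)$ to ${\cal H}^{\Delta C=-2}$~\cite{GHPP}.
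Hence $|y/x|\simeq3m_c^2/M^2$, and this term too can matter only if $x$ is
finely tuned.

{\it Left-right models}: Exchange of $W_R$ gives two right-handed down-type
quarks, and $W_L$-$W_R$ mixing gives a right-handed $W$ coupling. Neither
contributes to $y_1$, whatever the right-handed mixing matrix.

{\it Scalar doublet with mixed couplings}: A doublet of mass $M$ with couplings
$w_u$ to $\bar q_1c_R$ and $w_d$ to $\bar q_1s_R$ produces no tree-level meson
mixing. It gives $G|a|=|w_uw_d|/M^2$. Neglecting the QCD running of $a$, we
find $|y_1|\simeq2\times10^{-3}\,|w_uw_d|\,(1~{\rm TeV}/M)^2$. The couplings
are subject to loop and collider constraints that we have not analyzed.

\vspace{0.3cm}
In conclusion, the dimension-six interactions that contribute to $y$ without a
chirality flip all generate a much larger $x$. Three do so at tree level and
one at order $\alpha_s\alpha_2$. Barring cancellations in $x$, their share of
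the measured lifetime difference is at most about one percent. The limit does
not cover terms of order $1/\Lambda^4$, or terms in which a quark mass or an
operator of dimension nine or more flips a chirality. Among the latter, those
linear in $m_s$ are given at leading order by Eq.~(\ref{y1}). A search for heavy
NP in $y$ should therefore be directed at operators with right-handed down-type
quarks, in particular the scalar operators of Eq.~(\ref{scalar}).

\end{document}
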